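\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\uPhi}{\underline{\Phi}}
\newcommand{\ueps}{\underline{\epsilon}}
\allowdisplaybreaks

\title[Sharp rates for mixtures of Gaussians]{Sharp posterior concentration rates for mixtures of Gaussians under moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the posterior concentration rates of location, location-scale and hybrid symmetric Gamma mixtures of Gaussians in random design regression, when the regression function is integrable and $\beta$-H\"older and the design has a moment of order $p$. Only upper bounds were known. We improve them by powers of $n$ for heavy-tailed designs, and we prove matching lower bounds for all $\beta,p>0$. The two bounds agree up to a constant factor, except in one regime where a power of $\log n$ separates them. We also find the minimax rate. Hybrid mixtures attain it adaptively, up to a logarithmic factor which cannot be removed. With an inverse-Gaussian prior on the scales, location-scale mixtures are polynomially faster than location mixtures if and only if $2<p<2\beta-2$.
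\end{abstract}

\maketitle

\section{Introduction}

Mixtures of Gaussians are among the most widely used priors on smooth curves. In a location mixture all components share one scale, whereas in a location-scale mixture each has its own. For densities with light tails, location mixtures adapt to the smoothness at nearly minimax rates \citep{KRV10,STG13}. The rates known for location-scale mixtures are slower, but \citet{CD17} suggested that these mixtures should be better suited to heavy tails.

\citet{NR16} examined this conjecture in the regression model
\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+sW_i,\qquad X_i\sim Q_0,\quad W_i\sim N(0,1),\qquad i=1,\dots,n,
\end{equation}
where all the $X_i$ and $W_i$ are independent and $s>0$ is known. They assume that $f_0\in L^1(\R)$ is $\beta$-H\"older and that $Q_0|X|^p<\infty$. The loss is $d_n(f,f_0)^2=n^{-1}\sum_i|f(X_i)-f_0(X_i)|^2$, and the priors are symmetric Gamma mixtures \citep{WCT11,NB15}. Their upper bound for location-scale mixtures is never better than the one for location mixtures, and their best bound is for a \emph{hybrid} prior which they introduce. As they point out, also in the journal version \citep{NR17}, the conjecture cannot be decided without lower bounds. We know of no later improvement of these rates.

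In this paper we find the rates of the three priors, together with the minimax rate. Table~\ref{tab:summary} gives the exponents. They are strictly larger than the earlier ones for location mixtures whatever $p$, and for the two other priors whenever $p<2\beta$. None of them can be improved.

\begin{table}[!htb]
\centering\small
\caption{The exponent $q$ in $\epsilon_n^2=n^{-q}$, logarithms omitted, for an inverse-Gaussian prior on the scales.}
\label{tab:summary}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{llcc}
\toprule
 & Range & \citet{NR16} & Exact exponent\\
\midrule
Location & $p>0$ & $\dfrac{2\beta}{2\beta+1+2\beta/(p\vee2)}$ & $\dfrac{2\beta}{2\beta+1+2\beta/(p+2)}$\\
Location-scale & $p<2\beta$ & $\dfrac{2\beta}{3\beta+2}\vee\dfrac{2\beta}{2\beta+1+2\beta/p}$ & $\dfrac{\beta(p+2)}{\beta(p+3)+2}\wedge\dfrac{\beta}{\beta+1}$\\
 & $p\ge2\beta$ & $\beta/(\beta+1)$ & $\beta/(\beta+1)$\\
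Hybrid & $p<2\beta$ & $\dfrac{2\beta}{3\beta+1}\vee\dfrac{p}{p+1}$ & $\dfrac{\beta(p+2)}{\beta(p+3)+1}$ (minimax)\\
 & $p\ge2\beta$ & $2\beta/(2\beta+1)$ & $2\beta/(2\beta+1)$ (minimax)\\
\bottomrule
\end{tabular}
\end{table}

This settles the regression version of the conjecture. Location-scale mixtures are polynomially faster than location mixtures when $2<p<2\beta-2$, and polynomially slower when $p<2$ or $p>2\beta-2$. We also obtain the exact power of $\log n$, with one exception: in the setting of the table it remains undetermined for location-scale mixtures with $p<\beta$. Density estimation is not treated.

The upper bounds use the integrability of $f_0$ and the moment of $Q_0$ jointly. We allow an error $\epsilon(1+|x|)^{p/2}$ at $x$, and we discard the coefficients which lie below this \emph{local} level. A spatially varying accuracy is already used by \citet{NR16}, with a global threshold. Like them we build on the approximation scheme of \citet{HR10}, from whom we also take the idea of giving each coefficient a number of Gaussians that depends on its size.

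For the lower bounds we compare prior masses, as in \citet{Ca08}. This requires counting the narrow components of any mixture close to $f_0$. We do so with the bound of \citet{KMV10} on the zeros of Gaussian sums, and with a rank argument related to the moment matrix method of \citet{MWY24}. As for the minimax rate, \citet{KKW09} showed that a sufficiently high moment of the design preserves the classical rate, and slower rates caused by tails are known in density estimation \citep{GL14}.

Section~\ref{sec:results} describes the priors and states the results. Section~\ref{sec:proofs} develops the approximations, and the two theorems are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}. The appendices contain the remaining proofs.

\subsection{Notations}

We write $\varphi_{\mu,\sigma}(x)=e^{-(x-\mu)^2/(2\sigma^2)}$ and $\br x=1+|x|$, and $\phi_\sigma$ is the $N(0,\sigma^2)$ density. A \emph{Gaussian sum} is a finite sum $\sum_ku_k\varphi_{\mu_k,\sigma_k}$ with real coefficients. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$. With $m$ the largest integer strictly below $\beta$,
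\[
\|f\|_{\mathtt C^\beta}=\max_{k\le m}\|f^{(k)}\|_\infty+\sup_{x\ne y}\frac{|f^{(m)}(x)-f^{(m)}(y)|}{|x-y|^{\beta-m}}.
\]
Given $\beta,p,L>0$, we let
\[
\mathcal P=\{(f_0,Q_0):\ \|f_0\|_{\mathtt C^\beta}\le L,\ \|f_0\|_1\le L,\ Q_0|X|^p\le L\}.
\]
Probability and expectation under \eqref{eq:model} are $P_0$ and $E_0$. The prior is $\Pi$ and the posterior is $\Pi_n$.

Throughout, $\epsilon>0$ is small and $\ell=\log(1/\epsilon)$. The positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may change from line to line. They depend only on $\beta,p,L,s$ and the prior.

\section{Sharp rates for symmetric Gamma mixtures}\label{sec:results}

\subsection{Family of priors}

Let $\overline\alpha>0$, and let $G_\mu$ and $G_\sigma$ be probability measures on $\R$ and $(0,\infty)$. Given a probability measure $P_\sigma$ on $(0,\infty)$, let $(u_i,\sigma_i,\mu_i)_i$ be a Poisson process with intensity
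\[
\overline\alpha\,|u|^{-1}e^{-|u|}\,du\,P_\sigma(d\sigma)\,G_\mu(d\mu).
\]
Then $\sum_iu_i\delta_{(\sigma_i,\mu_i)}$ is the symmetric Gamma process with base measure $\overline\alpha P_\sigma\times G_\mu$, and $\sum_i|u_i|$ has the $\mathrm{Gamma}(2\overline\alpha,1)$ distribution. We call the points of the process \emph{jumps}. The prior is the law of $f=\sum_iu_i\varphi_{\mu_i,\sigma_i}$, with one of three choices of $P_\sigma$.
\begin{itemize}
\item \emph{Location mixtures}: $P_\sigma$ is the point mass at a draw from $G_\sigma$.
\item \emph{Location-scale mixtures}: $P_\sigma=G_\sigma$.
\item \emph{Hybrid mixtures}: $P_\sigma$ is a Dirichlet process with base measure $\alpha_\sigma G_\sigma$, where $\alpha_\sigma>0$.
\end{itemize}
In each case $P_\sigma$ has mean $G_\sigma$. We assume that for some $\kappa\ge0$ and $a_1,b>0$, and all $x\in\R$, $0<\sigma\le1$ and $0<t<1$,
\begin{equation}\label{eq:A1}
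G_\mu([x-t,x+t])\gtrsim(t/\br x)^b,\qquad
G_\sigma([\sigma,\sigma(1+t)])\gtrsim(\sigma t)^be^{-a_1\sigma^{-\kappa}}.
\end{equation}
For the lower bounds we also assume that, for some $a_2>0$,
\begin{equation}\label{eq:A2}
G_\sigma((0,\sigma])\lesssim e^{-a_2\sigma^{-\kappa}},\qquad0<\sigma\le1.
\end{equation}
The assumptions of \citet{NR16} on $G_\mu$ and $G_\sigma$ imply \eqref{eq:A1} with $\kappa=1$. Their condition on the upper tail of $G_\sigma$ is not needed here. Both \eqref{eq:A1} and \eqref{eq:A2} hold with $\kappa=1$ for an inverse-Gaussian or inverse-Gamma law on $\sigma$, with $\kappa=2$ for an inverse-Gamma law on $\sigma^2$, and with $\kappa=0$ for a Gamma or half-Cauchy law.

\subsection{Posterior concentration rates and the minimax rate}

For $\nu\ge0$ put
\[
p_\nu=\frac{2\beta}{1+\nu},\qquad
\gamma_\nu=\frac{1+\nu}\beta\vee\frac{2(\beta+1+\nu)}{\beta(p+2)},\qquad
\Psi_\nu(\epsilon)=\epsilon^{-\gamma_\nu}\times
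\begin{cases}
\ell^{-\nu/2},&p>p_\nu,\\
\ell^{1-\nu/2},&p=p_\nu,\\
\ell^{-\nu p\gamma_\nu/4},&p<p_\nu.
\end{cases}
\]
The second term in $\gamma_\nu$ is the larger one exactly when $p<p_\nu$. Let $S(\epsilon)=(\epsilon^{1/\beta}\sqrt\ell)^{-\kappa}$ and
\[
\Phi(\epsilon)=
\begin{cases}
\epsilon^{-1/\beta-2/(p+2)}\sqrt\ell+S(\epsilon)&\text{for location mixtures},\\
\ell\,\Psi_0(\epsilon)+\Psi_\kappa(\epsilon)&\text{for location-scale mixtures},\\
\ell\,\Psi_0(\epsilon)+S(\epsilon)&\text{for hybrid mixtures}.
\end{cases}
\]
The \emph{exceptional case} is that of location-scale mixtures with $\kappa>0$ and $p<p_\kappa$. There we set $\uPhi(\epsilon)=\epsilon^{-\gamma_\kappa}\ell^{-\kappa/2}$. In all other cases $\uPhi=\Phi$.

Each of these functions is of order $\epsilon^{-\gamma}\ell^{\gamma'}$ for some $\gamma>0$ and $\gamma'\in\R$. Its \emph{rate} is $((\log n)^{\gamma'}/n)^{1/(2+\gamma)}$, the value of $\epsilon$ at which it is of order $n\epsilon^2$. Let $\epsilon_n$, $\ueps_n$ and $\epsilon_n^*$ be the rates of $\Phi$, $\uPhi$ and $\Psi_0$.

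\begin{theorem}\label{thm:main}
Let $\beta,p,L>0$, and let $\Pi$ be one of the three priors, satisfying \eqref{eq:A1}.
\begin{enumerate}
\item[(i)] There is $C>0$ such that
\[
\sup_{(f_0,Q_0)\in\mathcal P}E_0\,\Pi_n\big(d_n(f,f_0)>C\epsilon_n\big)\to0.
\]
\item[(ii)] If \eqref{eq:A2} holds, there is $c>0$ such that
\[
\sup_{(f_0,Q_0)\in\mathcal P}E_0\,\Pi_n\big(d_n(f,f_0)>c\,\ueps_n\big)\to1.
\]
Outside the exceptional case, $\ueps_n=\epsilon_n$.
\item[(iii)] If \eqref{eq:A2} holds, there are $t>0$ and a pair $(f_0,Q_0)\in\mathcal P$ such that
\[
E_0\,\Pi_n\big(d_n(f,f_0)>\epsilon_n(\log n)^{-t}\big)\to1.
\]
The pair depends only on $\beta,p,L,\kappa$. In particular it is the same for all $n$ and for the three priors.
\end{enumerate}
\end{theorem}

For instance, let $\kappa=1$ and let $q$ be as in Table~\ref{tab:summary}. The exact squared rate is $(\sqrt{\log n}/n)^q$ for location mixtures, $(n\sqrt{\log n})^{-q}$ for location-scale mixtures with $p>\beta$, and $(\log n/n)^q$ for hybrid mixtures with $p\ne2\beta$. \citet{NR16} also allow hybrid priors in which $P_\sigma$ is not a Dirichlet process. Part (i) extends to these with the same exponent $q$; see the end of Section~\ref{sec:KL}.

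\begin{theorem}\label{thm:minimax}
For all $\beta,p,L>0$, the infimum being over all estimators,
\[
\inf_{\hat f}\sup_{\mathcal P}E_0\,d_n(\hat f,f_0)^2\asymp(\epsilon_n^*)^2=
\begin{cases}
n^{-\beta(p+2)/(\beta(p+3)+1)},&p<2\beta,\\
(\log n/n)^{2\beta/(2\beta+1)},&p=2\beta,\\
n^{-2\beta/(2\beta+1)},&p>2\beta.
\end{cases}
\]
\end{theorem}

\begin{corollary}
Assume \eqref{eq:A1} and \eqref{eq:A2}.
\begin{enumerate}
\item[(a)] Location-scale mixtures are polynomially faster than location mixtures if $p>2\kappa$ and $\kappa(p+2)<2\beta$. They are polynomially slower if $p<2\kappa$ or $\kappa(p+2)>2\beta$, and otherwise the exponents are equal. This holds both in the worst case over $\mathcal P$ and at the pair of Theorem~\ref{thm:main}(iii).
\item[(b)] For hybrid mixtures with $\kappa\le1$, and for location-scale mixtures with $\kappa=0$, the exact rate is the minimax rate with $n$ replaced by $n/\log n$, for every $\beta$ and $p$. None of the three priors does better, whatever $\kappa$.
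\end{enumerate}
\end{corollary}

\begin{proof}
Since $\gamma_\kappa>\kappa/\beta$, part (a) amounts to comparing $\gamma_\kappa$ with $1/\beta+2/(p+2)$. For (b), $\uPhi\gtrsim\ell\Psi_0$ in all cases, and $\Phi\asymp\ell\Psi_0$ in the cases listed.
\end{proof}

\subsection{The tail assumption cannot be removed}

\citet{NR16} obtain a rate without any assumption on $Q_0$ by letting the prior depend on the covariates. No fixed prior on functions vanishing at infinity, such as the three above, can do this.

\begin{proposition}\label{pro:notail}
Let $\Pi$ be a prior on the continuous functions vanishing at infinity, and let $r_n\to0$. There are $Q_0$ and $f_0\in L^1$, with $f_0\in\mathtt C^\beta$ for all $\beta$, such that $\liminf_nE_0\Pi_n(d_n(f,f_0)\le r_n)=0$.
\end{proposition}

The proof is in Appendix~\ref{app:notail}.

\section{Proofs}\label{sec:proofs}

Both directions of Theorem~\ref{thm:main} come down to estimates of prior mass. Let $\Lambda_n(f)$ be the likelihood ratio of $f$ to $f_0$, and $\mathcal D_n=\int\Lambda_n\,d\Pi$. We use two standard facts \citep[cf.][]{GV07}.

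First, condition on the design and suppose that $d_n(f,f_0)\le\epsilon$ for all $f\in B$, where $\Pi(B)>0$. By Jensen's inequality, $\log(\mathcal D_n/\Pi(B))\ge V-n\epsilon^2/(2s^2)$, where $V$ is a centred normal variable with variance at most $n\epsilon^2/s^2$. Hence
\begin{equation}\label{eq:evidence}
\mathcal D_n\ge\Pi(B)e^{-n\epsilon^2/s^2}\quad\text{with probability at least }1-e^{-n\epsilon^2/(8s^2)}.
\end{equation}
Second, by Fubini's theorem, for every fixed set $B$ and every $x>0$,
\begin{equation}\label{eq:smallset}
E_0\Pi_n(B)\le P_0(\mathcal D_n<e^{-x})+e^x\,\Pi(B).
\end{equation}
The rest of this section constructs the approximations of $f_0$ from which we bound prior masses below.

\subsection{Approximation theory}

Let $r=p/2+2$. Let $g$ be supported in $[-1,1]$, with $\|g\|_{\mathtt C^\beta}\lesssim1$. A \emph{$\delta$-approximation} of $g$ is a Gaussian sum $F$ with coefficients $O(1)$ and centres $O(1/\delta)$ such that
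\[
|g(x)-F(x)|\lesssim\delta\br x^{-r},\qquad x\in\R.
\]
For small $\delta$ put $h=\delta^{1/\beta}$, and let $\varsigma(\delta)$ be the largest power of two not exceeding $h\sqrt{(\beta/24)\log(1/h)}$. The next two lemmas are proved in Appendix~\ref{app:approx}.

\begin{lemma}\label{lem:dense}
For $\delta$ small enough, $g$ has a $\delta$-approximation with $O(\delta^{-1/\beta})$ terms, all of scale $\varsigma(\delta)$.
\end{lemma}

\begin{lemma}\label{lem:sparse}
Fix $\zeta\in(0,1]$. For $0<\delta\le1$ and $0<\sigma\le\delta^{1/\beta}$, $g$ has a $\delta$-approximation with at most $C\sigma^{-1}(\|g\|_1/\delta)^\zeta$ terms, all of scale $\sigma$. The constants may depend on $\zeta$.
\end{lemma}

Take a smooth $\omega\ge0$ supported in $[-1,1]$ with $\sum_{m\in\Z}\omega(\cdot-m)=1$. Put $g_m=\omega f_0(\cdot+m)$, so that $\sum_m\|g_m\|_1\le L$. Define the local tolerance
\[
\delta_\epsilon(x)=1\wedge\epsilon\br x^{p/2},\qquad\delta_m=\delta_\epsilon(m).
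\]
Let $F_m$ be a $\delta$-approximation of $g_m$ for some $\delta\in[\epsilon,\delta_m]$, with $F_m=0$ when $\delta_m=1$. Since $\delta_m\le\delta_\epsilon(x)\br{x-m}^{p/2}$, the Gaussian sum $F=\sum_mF_m(\cdot-m)$ satisfies
\begin{equation}\label{eq:global}
|F(x)-f_0(x)|\lesssim\sum_m\delta_m\br{x-m}^{-r}\lesssim\delta_\epsilon(x).
\end{equation}
We call such an $F$ \emph{admissible} if it has at most $\epsilon^{-C}$ terms and its scales are powers of two in $[\varsigma(\epsilon),1]$. Its coefficients are $O(1)$, and its centres are at most $\epsilon^{-C}$ in absolute value. Below we only describe $F_m$ for the indices with $\delta_m<1$.

\subsection{The approximation under location mixtures}

\begin{proposition}\label{pro:loc}
There is an admissible sum with $N\lesssim\epsilon^{-1/\beta-2/(p+2)}\ell^{-1/2}$ terms, all of scale $\varsigma(\epsilon)$.
\end{proposition}

\begin{proof}
Let $\sigma=\varsigma(\epsilon)\asymp\epsilon^{1/\beta}\sqrt\ell$ and $R=\epsilon^{-2/(p+2)}$, so that $\epsilon R^{p/2}=1/R$. We need $N\lesssim R/\sigma$. For $|m|\le\sqrt R$ use Lemma~\ref{lem:dense} with $\delta=\epsilon$. This takes $O(\sqrt R\,\epsilon^{-1/\beta})=O(R/\sigma)$ terms.

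For $|m|>\sqrt R$ we have $\delta_m^{1/\beta}\ge\sigma$, so Lemma~\ref{lem:sparse} applies with $\delta=\delta_m$. When $|m|>R$ take $\zeta=1$; these indices satisfy $\sum\|g_m\|_1/\delta_m\le LR$. When $|m|\le R$ take $\zeta=1/(p+2)$. By H\"older's inequality,
\[
\sum_{|m|\le R}\Big(\frac{\|g_m\|_1}{\delta_m}\Big)^\zeta
\le L^\zeta\Big(\sum_{|m|\le R}\delta_m^{-1/(p+1)}\Big)^{\frac{p+1}{p+2}}
\lesssim\big(R\cdot R^{1/(p+1)}\big)^{\frac{p+1}{p+2}}=R.\qedhere
\]
\end{proof}

\subsection{The approximation under location-scale and hybrid mixtures}

\begin{proposition}\label{pro:ls}
For each fixed $\kappa\ge0$ there is an admissible sum with $N\le\epsilon^{-\gamma_0}\ell^C$ terms whose scales satisfy $\sum_{k\le N}\sigma_k^{-\kappa}\lesssim\Psi_\kappa(\epsilon)$. In particular, the sum for $\kappa=0$ has $O(\Psi_0(\epsilon))$ terms.
\end{proposition}

\begin{proof}
Let $R=(\ell^{\kappa/2}/\epsilon)^{2/(p+2)}$, so that
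\[
\delta_\epsilon(R)\asymp\ell^{\kappa/2}/R=(\epsilon\ell^{\kappa p/4})^{2/(p+2)}.
\]
For $|m|\le R$ use Lemma~\ref{lem:dense} with $\delta=\delta_m$; here $\varsigma(\delta_m)\asymp\delta_m^{1/\beta}\sqrt\ell$. For $|m|>R$ use Lemma~\ref{lem:sparse} with $\delta=\delta_m$, $\zeta=1$, and $\sigma$ the largest power of two not exceeding $\delta_m^{1/\beta}$. All these scales lie in $[\varsigma(\epsilon),1]$. For $\nu\in\{0,\kappa\}$ we get
\[
\sum_k\sigma_k^{-\nu}\lesssim\ell^{-\nu/2}\epsilon^{-(1+\nu)/\beta}\sum_{|m|\le R}\br m^{-p/p_\nu}+\delta_\epsilon(R)^{-(\beta+1+\nu)/\beta}.
\]
Take $\nu=\kappa$. The sum over $m$ is of order $1$, $\ell$ or $R^{1-p/p_\kappa}$, according as $p>p_\kappa$, $p=p_\kappa$ or $p<p_\kappa$. In the first two cases the first term dominates, and in the third the two terms have the same order. This gives $\Psi_\kappa(\epsilon)$. Taking $\nu=0$ gives the bound on $N$.
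\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm1}

\subsection{The upper bounds}

\subsubsection{Kullback--Leibler condition}\label{sec:KL}

\begin{lemma}\label{lem:mass}
Uniformly over $\mathcal P$, $\Pi(|f-f_0|\le C\delta_\epsilon\text{ on }\R)\ge e^{-C\Phi(\epsilon)}$.
\end{lemma}

\begin{proof}
Let $F=\sum_{k\le N}u_k\varphi_{\mu_k,\sigma_k}$ be admissible. Put $t=\epsilon/(N+1)$, $U_k=[\sigma_k,\sigma_k(1+t)]$ and
\[
B_k=\{u:|u-u_k|\le2t,\ |u|>t\}\times U_k\times[\mu_k-t\sigma_k,\mu_k+t\sigma_k].
\]
Consider the event that exactly $N$ jumps have $|u|>t$, that they can be labelled so that the $k$-th lies in $B_k$, and that the absolute values of the other jumps sum to at most $4\overline\alpha t$. On $B_k$ we have $\|\varphi_{\mu,\sigma}-\varphi_{\mu_k,\sigma_k}\|_\infty\le2t$. So on this event $\|f-F\|_\infty\lesssim\epsilon$, and $|f-f_0|\lesssim\delta_\epsilon$ by \eqref{eq:global}.

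Condition on $P_\sigma$. The requirement on the small jumps is independent of the others and has probability at least $1/2$, by Markov's inequality. The set $\{|u|>t\}$ has intensity $O(\ell)$, and by \eqref{eq:A1} the box $B_k$ has intensity at least $\epsilon^CP_\sigma(U_k)$. The conditional probability of the event is therefore at least
\[
\frac{e^{-C\ell}}{2\,N!}\prod_{k\le N}\epsilon^CP_\sigma(U_k)\ge e^{-C(N+1)\ell}\prod_{k\le N}P_\sigma(U_k).
\]
The boxes need not be disjoint for this bound. It remains to take the expectation of the product.

For location mixtures use Proposition~\ref{pro:loc}. The $U_k$ coincide, so the expectation is at least $e^{-C\ell-CS(\epsilon)}$.

For location-scale mixtures use Proposition~\ref{pro:ls}. The product is at least $e^{-CN\ell-C\Psi_\kappa(\epsilon)}$. Moreover $N\ell\lesssim\Phi(\epsilon)$, because $\gamma_\kappa>\gamma_0$ when $\kappa>0$.

For hybrid mixtures use the sum with $N\lesssim\Psi_0(\epsilon)$, and let $2^{-J}=\varsigma(\epsilon)$. Write $P_\sigma$ as a normalised Gamma process. The intervals $I_j=[2^{-j},2^{-j}(1+t)]$, $0\le j\le J$, receive independent masses, and the mass of $I_j$ lies in $[1,2]$ with probability at least $cG_\sigma(I_j)$. Independently, the remaining mass is at most $2\alpha_\sigma$ with probability at least $1/2$. By \eqref{eq:A1}, with probability at least $e^{-C\ell^2-CS(\epsilon)}$ we thus have $P_\sigma(I_j)\gtrsim1/\ell$ for all $j\le J$. The product is then at least $e^{-CN\ell}$.
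\end{proof}

The variable $\delta_\epsilon(X)^2$ lies in $[0,1]$, so its variance is at most its mean, which is $O(\epsilon^2)$. By Chebyshev's inequality, $n^{-1}\sum_i\delta_\epsilon(X_i)^2\le C\epsilon^2$ with probability $1-O(1/(n\epsilon^2))$. With Lemma~\ref{lem:mass} and \eqref{eq:evidence}, this gives a constant $C_0$ such that
\begin{equation}\label{eq:den}
\sup_{\mathcal P}P_0\big(\mathcal D_n<e^{-C_0n\epsilon_n^2}\big)\to0.
\end{equation}

The general hybrid priors of \citet{NR16} satisfy the following assumption. For each $k\ge1$ and all large $J$, with probability at least $\exp(-CJ^C2^J)$ every interval $[2^{-j},2^{-j}(1+2^{-Jk})]$, $0\le j\le J$, has $P_\sigma$-mass at least $2^{-J}$. Choosing $k$ with $2^{-Jk}\le t$ yields Lemma~\ref{lem:mass} with $\Phi=\ell\Psi_0+\epsilon^{-1/\beta}\ell^C$. The rest of the proof of (i) does not involve $P_\sigma$.

\subsubsection{Sieve construction}

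Given $y\ge2$, call a jump \emph{large} if $|u_i|>y^{-2}$, and \emph{small} otherwise. Let
\[
\Omega_y=\Big\{\sum_i|u_i|\le y,\ \sum_{\text{small}}|u_i|\le1/y\Big\}.
\]
We have $Ee^{\sum|u_i|/2}=4^{\overline\alpha}$, and by Campbell's formula
\[
E\exp\Big(y^2\sum_{\text{small}}|u_i|\Big)\le\exp\Big(2\overline\alpha\int_0^1\frac{e^v-1}v\,dv\Big).
\]
Hence $\Pi(\Omega_y^c)\lesssim e^{-y/2}$. The number $N_y$ of large jumps is Poisson with mean $\lambda_y\lesssim\log y$. Recall that
\begin{equation}\label{eq:poisson}
P(\mathrm{Poisson}(\lambda)\ge k)\le(e\lambda/k)^k,\qquad k>0.
\end{equation}

Let $\mathcal F_n$ consist of the functions within uniform distance $1/n$ of a Gaussian sum with $\sum|u_k|\le n$ and at most $Hn\epsilon_n^2/\log n$ terms. Take $y=n$. Since $n^c\le n\epsilon_n^2=o(n)$, we get $\Pi(\mathcal F_n^c)\le e^{-2C_0n\epsilon_n^2}$ for a large constant $H$ and all large $n$.

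No restriction on centres or scales is needed to bound the entropy. Round each coordinate of $(\varphi_{\mu,\sigma}(X_i))_{i\le n}$ down to a multiple of $n^{-2}$. The result is determined by the position of $(v,w)=(1/\sigma,\mu/\sigma)$ relative to the lines
\[
vX_i-w=\pm\sqrt{2\log(n^2/j)},\qquad i\le n,\quad1\le j\le n^2.
\]
There are at most $2n^3$ lines, hence $O(n^6)$ possible results. Rounding the coefficients to multiples of $n^{-2}$ as well, we obtain a $(3/n)$-net of $(\mathcal F_n,d_n)$ with at most $e^{Cn\epsilon_n^2}$ elements, for every design.

For each net element $g$ with $d_n(g,f_0)\ge K\epsilon_n/2$, consider the test which rejects when $\Lambda_n(g)>1$. By the normal tail bound, its error probability is at most $e^{-nd_n(g,f_0)^2/(32s^2)}$, both under $f_0$ and under any $f$ with $d_n(f,g)\le d_n(g,f_0)/4$. The maximum of these tests, together with \eqref{eq:den} and Fubini's theorem, gives
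\[
E_0\Pi_n(d_n(f,f_0)>K\epsilon_n)\le o(1)+\big(e^{Cn\epsilon_n^2}+e^{C_0n\epsilon_n^2}\big)e^{-K^2n\epsilon_n^2/(128s^2)}+e^{C_0n\epsilon_n^2}\Pi(\mathcal F_n^c),
\]
uniformly over $\mathcal P$. Taking $K$ large proves (i).

\subsection{The lower bounds}

Put $A=\gamma_\kappa+3$, $y=\epsilon^{-A}$ and $D=20\sqrt{A+3}$. For each of the three priors, $\Pi(\Omega_y^c)\le e^{-\Phi(\epsilon)}$ when $\epsilon$ is small.

\subsubsection{Counting the components}

A \emph{pattern} of height $a$ is a finite set $Z$ of equally spaced points, with values $a_z\in\{-a,a\}$. The spacing is called its mesh. A pattern is a \emph{comb} if the signs alternate, and a \emph{plateau} if they are all positive and $|Z|$ is odd. We say that $f$ \emph{fits} the pattern if
\[
\sum_{z\in Z}(f(z)-a_z)^2\le|Z|a^2/100.
\]
All patterns below have height $a\ge\epsilon^2$.

\begin{lemma}\label{lem:comb}
Fix $c_0>0$ and let $\epsilon$ be small enough. Consider a comb with $K$ points and mesh $h\le\epsilon^{c_0}$, where $Kh\ge1/2$. Let $I$ be the $1/4$-neighbourhood of its convex hull. If $\Omega_y$ holds and $f$ fits the comb, then at least $K/5$ large jumps have $\sigma_i\le Dh\sqrt\ell$ and $\mu_i\in I$.
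\end{lemma}

\begin{proof}
Put $\tau=Dh\sqrt\ell$ and $d=20h$, and let $N$ be the number of jumps in question. We change $f$ by $O(\epsilon^3)=o(a)$ on the comb. First remove the small jumps, which costs at most $1/y$. Then remove the large jumps with $\sigma_i\le\tau$ and $\mu_i\notin I$, which costs at most $ye^{-1/(32\tau^2)}$.

Next we move all wide components to a common grid. If $\sigma>\tau$, then $\varphi_{\mu,\sigma}=v*\phi_{\tau/2}$, where $v=(\sigma/\sigma')\varphi_{\mu,\sigma'}\le2$ and $\sigma'^2=\sigma^2-\tau^2/4$. The function $t\mapsto v(t)\phi_{\tau/2}(x-t)$ is $\varphi_{\mu,\sigma}(x)$ times a normal density of variance at least $3\tau^2/16$. By Poisson summation,
\[
\Big|\varphi_{\mu,\sigma}(x)-d\sum_{k\in\Z}v(kd)\phi_{\tau/2}(x-kd)\Big|
\le\sum_{j\ne0}e^{-3\pi^2j^2\tau^2/(8d^2)}\lesssim e^{-\tau^2/d^2}=\epsilon^{A+3}.
\]
On the comb, the nodes $kd\notin I$ contribute $O(e^{-1/(32\tau^2)})$. Since $\sum|u_i|\le\epsilon^{-A}$, all wide components together can be replaced, at a cost $O(\epsilon^3)$, by a combination of the $\phi_{\tau/2}(\cdot-kd)$ with $kd\in I$. There are at most $(Kh+1/2)/d+1\le K/10+1$ such nodes.

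We have obtained a Gaussian sum $F$ with at most $N+K/10+1$ terms. Since $f$ fits the comb, $|f(z)-a_z|>a/2$ at no more than $K/25$ points. At the other points $F$ has the strict sign of $a_z$. So $F$ changes sign at least $K-1-2K/25$ times, and this remains true after a small perturbation which makes its scales distinct.

A nontrivial linear combination of $m$ normal densities with distinct variances has at most $2(m-1)$ real zeros \citep[Proposition~7]{KMV10}. Therefore $2(N+K/10)\ge23K/25-1$, which gives $N\ge K/5$.
\end{proof}

\begin{lemma}\label{lem:plateau}
Let $\epsilon$ be small enough, and consider a plateau with $2m-1$ points and mesh $\tau$. If $\Omega_y$ holds, all jumps have the same scale $\sigma\le\tau$, and $f$ fits the plateau, then $N_y\ge m/36$.
\end{lemma}

\begin{proof}
Let $z_l=z_0+l\tau$, $0\le l\le2m-2$, be the points, and let $F$ be the part of $f$ due to the large jumps. Then $\sum_l(F(z_l)-a)^2\le ma^2/4$. Define the symmetric matrix
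\[
H_{jk}=F(z_{j+k})\,e^{-(j-k)^2\tau^2/(2\sigma^2)},\qquad0\le j,k<m.
\]
For a component with centre $\mu$ put $w_j=(z_0-\mu)/2+j\tau$. The identity $(w_j+w_k)^2+(w_j-w_k)^2=2w_j^2+2w_k^2$ shows that this component contributes a matrix of rank one. Thus $\operatorname{rank}H\le N_y$.

By Cauchy--Schwarz, $\operatorname{tr}H=\sum_jF(z_{2j})\ge ma/2$. Also
\[
\operatorname{tr}H^2\le\sum_lF(z_l)^2\sum_{i\in\Z}e^{-i^2}\le9ma^2.
\]
The claim follows from $(\operatorname{tr}H)^2\le\operatorname{rank}H\cdot\operatorname{tr}H^2$.
\end{proof}

\subsubsection{Prior probability of fitting}\label{sec:fit}

Let $R_\epsilon=\epsilon^{-2/(p+2)}$. For $1\le R\le R_\epsilon$, an \emph{$R$-comb} is a comb with mesh $h_R=(\epsilon R^{p/2})^{1/\beta}$ and $K_R=\lfloor R/h_R\rfloor$ points. We call $R$ its radius. Since $h_R\le R_\epsilon^{-1/\beta}$, Lemma~\ref{lem:comb} applies to it. A \emph{long plateau} has mesh $\tau=Dh_1\sqrt\ell$ and $2\lfloor R_\epsilon/(2\tau)\rfloor-1$ points, and its radius is $R_\epsilon$.

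We choose a family $\mathcal Z$ of patterns, at mutual distance greater than $1/2$ but otherwise placed arbitrarily, such that
\begin{equation}\label{eq:fit}
\Pi(f\text{ fits more than half of the patterns in }\mathcal Z)\le e^{-c\uPhi(\epsilon)}.
\end{equation}
It suffices to work on $\Omega_y$. The choice depends on the dominant term of $\uPhi$.

\smallskip
\emph{Case 1: $\uPhi\asymp S$.} Then $\kappa>0$. Take a single $1$-comb. Fitting it requires a large jump with $\sigma_i\le\tau$. By \eqref{eq:A2}, this has probability at most $\lambda_yG_\sigma((0,\tau])\le e^{-cS(\epsilon)}$.

\smallskip
\emph{Case 2: location mixtures, outside Case 1.} Take a $1$-comb and a long plateau. Fitting the comb forces $\sigma\le\tau$, and fitting the plateau then forces $N_y\gtrsim R_\epsilon/\tau$. By \eqref{eq:poisson} this has probability at most $e^{-c\ell R_\epsilon/\tau}$, and $\ell R_\epsilon/\tau\asymp\uPhi(\epsilon)$.

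\smallskip
\emph{Case 3: all other cases.} Let $\nu=\kappa$ for location-scale mixtures and $\nu=0$ for hybrid mixtures. Take a $1$-comb if $p>p_\nu$, and an $R_\epsilon$-comb if $p<p_\nu$. If $p=p_\nu$, take one $R$-comb for each $R=4^i\in[1,R_\epsilon]$, so that $|\mathcal Z|\asymp\ell$. Each of these combs satisfies
\begin{equation}\label{eq:size}
K_Rh_R^{-\nu}\asymp\epsilon^{-(1+\nu)/\beta}R^{1-p/p_\nu}\asymp\epsilon^{-\gamma_\nu}.
\end{equation}

If $\nu=0$, fitting more than half of the combs forces $N_y\gtrsim|\mathcal Z|\epsilon^{-\gamma_0}\asymp\Psi_0(\epsilon)$. By \eqref{eq:poisson} this has probability at most $e^{-c\ell\Psi_0(\epsilon)}$.

If $\nu>0$, the numbers of jumps counted by Lemma~\ref{lem:comb} for the different combs are independent Poisson variables. By \eqref{eq:A2} their means are at most $\exp(-c(h_R\sqrt\ell)^{-\kappa})$. By \eqref{eq:poisson} and \eqref{eq:size}, each reaches $K_R/5$ with probability at most $\exp(-c\epsilon^{-\gamma_\kappa}\ell^{-\kappa/2})$. A union bound over the $2^{|\mathcal Z|}$ subfamilies gives \eqref{eq:fit}, since $|\mathcal Z|\epsilon^{-\gamma_\kappa}\ell^{-\kappa/2}\asymp\uPhi(\epsilon)$.

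\smallskip
In all three cases, $|\mathcal Z||Z|\lesssim\uPhi(\epsilon)$ for every $Z\in\mathcal Z$.

\subsubsection{Proof of (ii)}\label{sec:pair}

Fix a smooth $\psi:\R\to[0,1]$, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. An $R$-comb is interpolated by $\sum_za_z\psi((x-z)/h_R)$, and a long plateau with midpoint $z^*$ by $a\psi((x-z^*)/(2R_\epsilon))$. For a pattern of radius $R$ and height $a$, the interpolant has H\"older norm $O(a/(\epsilon R^{p/2}))$ and $L^1$ norm $O(aR)$.

Let $c_1\le1/2$ be a small constant. Centre each pattern of $\mathcal Z$ at $3R/2$, where $R$ is its radius, and give it height $c_1\epsilon R^{p/2}$. Let $f_0$ be the sum of the interpolants. Let $Q_0$ spread mass $c_1R^{-p}/|\mathcal Z|$ uniformly over each pattern, and put the remaining mass at $0$. The supports of the interpolants are at mutual distance at least one, and $\sum_R\epsilon R^{1+p/2}\lesssim1$. So $(f_0,Q_0)\in\mathcal P$ when $c_1$ is small. For $z\in Z\in\mathcal Z$,
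\begin{equation}\label{eq:atom}
Q_0\{z\}\,f_0(z)^2=\frac{c_1^3\epsilon^2}{|\mathcal Z||Z|},\qquad|f_0(z)|\le1/R_\epsilon.
\end{equation}

Take $\epsilon=\rho\,\ueps_n$ with $\rho\in(0,1)$ fixed. By \eqref{eq:atom}, $nQ_0\{z\}\ge n^c$ for large $n$. By Chernoff's bound, with probability tending to one, the number $n_z$ of observations at $z$ lies in $[nQ_0\{z\}/2,\,2nQ_0\{z\}]$ for every point $z$ of every pattern. On this event $d_n(0,f_0)\le\epsilon$, and any $f$ which fits at most half of the patterns has $d_n(f,f_0)^2\ge c_1^3\epsilon^2/400$.

The set $B=\{\|f\|_\infty\le\epsilon\}$ has prior mass at least $\Pi(\sum|u_i|\le\epsilon)\gtrsim\epsilon^{2\overline\alpha}$, and on the same event $d_n(f,f_0)\le2\epsilon$ for $f\in B$. Combining \eqref{eq:evidence}, \eqref{eq:smallset} and \eqref{eq:fit},
\[
E_0\Pi_n\big(d_n(f,f_0)^2<c_1^3\epsilon^2/400\big)\le o(1)+C\epsilon^{-2\overline\alpha}\exp\big(4n\epsilon^2/s^2-c\,\uPhi(\epsilon)\big).
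\]
For large $n$ we have $\uPhi(\epsilon)\gtrsim n\ueps_n^2=\rho^{-2}n\epsilon^2$, with a constant independent of $\rho$. So the right side tends to zero when $\rho$ is small. This proves (ii).

\subsubsection{Proof of (iii)}

For each large integer $j$ define $e_j$ by $R_{e_j}=8^j$. With $\epsilon=e_j$, place a $1$-comb in $[-2j-1,-2j]$, an $8^j$-comb in $[8^j,2\cdot8^j]$, and a long plateau centred at $5\cdot8^j$. Give each of these patterns height $c_1j^{-2}e_jR^{p/2}$ and uniform $Q_0$-mass $c_1j^{-p-2}R^{-p}$, where $R$ is its radius. Put the remaining mass at $0$, and let $f_0$ be the sum of all the interpolants, whose supports are disjoint. Level $j$ contributes $O(c_1j^{-2})$ to both norms of $f_0$ and to the moment of $Q_0$. So $(f_0,Q_0)\in\mathcal P$ when $c_1$ is small.

Given $n$, choose $j$ with $\epsilon=e_j\asymp\epsilon_n(\log n)^{-t_0}$. Among the three patterns of level $j$, keep those prescribed in Section~\ref{sec:fit}. When $p=p_\nu$ in Case 3, keep only the $1$-comb, which loses a factor $\ell$ in the exponent of \eqref{eq:fit}. If $t_0$ is large, the prior probability of fitting all the kept patterns is at most $e^{-c\uPhi(\epsilon)/\ell}\le e^{-2C_0n\epsilon_n^2}$. By \eqref{eq:smallset} and \eqref{eq:den}, the expected posterior probability of this event tends to zero.

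The masses of the kept points differ from those in Section~\ref{sec:pair} only by powers of $\log n$, so again $nQ_0\{z\}\ge n^c$. With probability tending to one, $n_z\ge nQ_0\{z\}/2$ at all these points. Any $f$ which fails to fit a kept pattern then has $d_n(f,f_0)^2\gtrsim j^{-p-6}\epsilon^2$. Since $j\asymp\log n$, this proves (iii).\qed

\section{Proof of Theorem \ref{thm:minimax}}\label{sec:thm2}

Let $\epsilon=\epsilon_n^*$, so that $n\epsilon^2\asymp\Psi_0(\epsilon)$.

For the lower bound, take the family of Case 3 with $\nu=0$ and the pair of Section~\ref{sec:pair}, but replace the alternating signs by independent uniform signs. Every resulting pair is in $\mathcal P$. By \eqref{eq:size} and \eqref{eq:atom}, there are $\asymp\Psi_0(\epsilon)$ points $z$, and with probability tending to one they all satisfy $n_zf_0(z)^2\asymp1$. Given such a design, any estimator misses the sign of $f_0(z)$ with probability at least $P(W_1>\sqrt{n_z}|f_0(z)|/s)\gtrsim1$. Each miss adds at least $n_zf_0(z)^2/n\asymp1/n$ to the loss. The Bayes risk is thus at least of order $\Psi_0(\epsilon)/n\asymp\epsilon^2$.

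For the upper bound we construct a finite set $\mathcal N$, with $\log|\mathcal N|\lesssim\Psi_0(\epsilon)$, such that every $f_0$ in the class satisfies $|f_0-g|\lesssim\delta_\epsilon$ for some $g\in\mathcal N$. Its elements are defined piecewise. Let $R=R_\epsilon$.

On a unit interval, a $\beta$-H\"older ball has uniform $\delta$-entropy $O(\delta^{-1/\beta})$ \citep[Theorem~2.7.1]{VW96}. The intervals covering $[-R,R]$ therefore contribute $O(\sum_{|m|\le R+1}\delta_m^{-1/\beta})=O(\Psi_0(\epsilon))$ to $\log|\mathcal N|$.

On the shell $2^iR<|x|\le2^{i+1}R$, $i\ge0$, put $\delta=2^{ip/2}/R$. If $\delta\ge1$, take $g=0$ there. Otherwise let $\sigma=\delta^{1/\beta}$ and use the sampling series \eqref{eq:sampling} of $f_0$, given in Appendix~\ref{app:approx}, which is within $O(\delta)$ of $f_0$. Drop the terms with $|k\sigma|>2^{i+2}R$, and round the other coefficients towards zero to multiples of $\delta$. The error on the shell remains $O(\delta)$.

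The result is coded by an integer vector of dimension $M\asymp2^iR/\sigma$, whose absolute values sum to at most an integer $K\asymp1/(\sigma\delta)$. There are at most $2^K\binom{M+K}K$ such vectors, and $M/K\asymp2^{i(1+p/2)}$. So the shell contributes $O((i+1)\delta^{-1-1/\beta})$. The sum over $i$ is $O(R^{1+1/\beta})=O(\Psi_0(\epsilon))$, as required.

Let $\hat f$ be the least squares estimator over $\mathcal N$. With $g$ as above,
\[
d_n(\hat f,f_0)^2\le d_n(g,f_0)^2+2sn^{-1/2}\,V\,d_n(\hat f,g),
\]
where, given the design, $V$ is the maximum of the absolute values of at most $|\mathcal N|$ standard normal variables. Hence
\[
E_0d_n(\hat f,f_0)^2\lesssim Q_0\delta_\epsilon^2+n^{-1}\log(2|\mathcal N|)\lesssim\epsilon^2,
\]
which completes the proof.\qed

\appendix

\section{Proofs of Lemmas \ref{lem:dense} and \ref{lem:sparse}}\label{app:approx}

\subsection{Preliminaries on the kernels}

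Let $\chi$ be a real even Schwartz function with $\widehat\chi=1$ on $[-1,1]$ and $\widehat\chi=0$ outside $[-2,2]$. Put $\chi_h=h^{-1}\chi(\cdot/h)$. The function $\chi$ has integral one and its moments of positive order vanish. So Taylor's formula gives $\|f-\chi_h*f\|_\infty\lesssim h^\beta\|f\|_{\mathtt C^\beta}$. For $g$ as in the lemmas, using the decay of $\chi$ when $|x|\ge2$, we get
\begin{equation}\label{eq:smooth}
|g(x)-\chi_h*g(x)|\lesssim h^\beta\br x^{-r},\qquad0<h\le2.
\end{equation}
For $f\in L^1$, the spectrum of $\chi_{2\sigma}*f$ lies in $[-1/\sigma,1/\sigma]$. Comparing Fourier transforms gives
\begin{equation}\label{eq:sampling}
\chi_{2\sigma}*f=\sum_{k\in\Z}c_k\,\chi(\cdot/\sigma-k),\qquad c_k=\chi_{2\sigma}*f(k\sigma).
\end{equation}
Here $|c_k|\lesssim\|f\|_\infty$ and $\sum_k|c_k|\lesssim\|f\|_1/\sigma$.

Define $\eta_\lambda$ by $\widehat\eta_\lambda(\xi)=\widehat\chi(\xi)e^{\lambda^2\xi^2/2}$, so that $\chi=\eta_\lambda*\phi_\lambda$. Integration by parts shows that for every $j$,
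\begin{equation}\label{eq:eta}
|\eta_\lambda(x)|\le C_je^{3\lambda^2}\br x^{-j}.
\end{equation}

Finally, let $G=v*\phi_\sigma$, where $v$ is a Schwartz function with spectrum in $[-2/h,2/h]$. For $0<d\le h\wedge\sigma$,
\begin{equation}\label{eq:riemann}
\Big\|G-d\sum_{k\in\Z}v(kd)\phi_\sigma(\cdot-kd)\Big\|_\infty\lesssim\|\widehat G\|_1e^{-\sigma^2/d^2}.
\end{equation}
This is a form of \citet[Proposition~1]{HR10}. Indeed, by Poisson summation the Riemann sum equals
\[
\frac1{2\pi}\sum_{j\in\Z}\int\widehat G(\xi)\,e^{-\sigma^2[(\xi+2\pi j/d)^2-\xi^2]/2}\,e^{i(\xi+2\pi j/d)x}\,d\xi.
\]
The term $j=0$ is $G(x)$, and for $|\xi|\le2/d$ the square bracket is at least $14j^2/d^2$.

\subsection{Proof of Lemma \ref{lem:dense}}

Let $h=\delta^{1/\beta}$, $\sigma=\varsigma(\delta)$ and $\lambda=\sigma/h$. For small $\delta$ we have $\lambda\ge1$ and $e^{\lambda^2}\le h^{-\beta/24}$. Write $G=\chi_h*g=v*\phi_\sigma$, with $v=h^{-1}\eta_\lambda(\cdot/h)*g$. By \eqref{eq:eta} with $j$ large, $|v(x)|\lesssim\delta$ for $|x|\ge2$.

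We claim that $v$ is bounded. The function $w=G-\chi_\sigma*g$ satisfies $\|w\|_\infty\lesssim\sigma^\beta$ and $w=\chi_{h/2}*w$. Therefore
\[
v=\sigma^{-1}\eta_1(\cdot/\sigma)*g+2h^{-1}\eta_{2\lambda}(2\cdot/h)*w,
\]
and $\|v\|_\infty\lesssim1+e^{12\lambda^2}\sigma^\beta\le1+h^{-\beta/2}\sigma^\beta\lesssim1$.

Take $d=ch$, with $c\le1$ so small that $e^{-\sigma^2/d^2}\le h^{\beta+1}$, and set
\[
F=d\sum_{|kd|\le2}v(kd)\phi_\sigma(\cdot-kd).
\]
This sum has $O(1/h)$ terms with bounded coefficients. Since $\|\widehat G\|_1\lesssim1/h$ and $d\sum_k\phi_\sigma(x-kd)\lesssim1$, \eqref{eq:smooth} and \eqref{eq:riemann} give $\|g-F\|_\infty\lesssim\delta$. For $|x|\ge3$ we have $g(x)=0$ and $|F(x)|\lesssim\sigma^{-1}e^{-(|x|-2)^2/(2\sigma^2)}\lesssim\delta\br x^{-r}$.\qed

\subsection{Proof of Lemma \ref{lem:sparse}}

Following \citet{HR10}, for $T\ge1$ put
\[
\chi^T=T^{-1}\sum_{|k|\le T^2}\eta_1(k/T)\phi_1(\cdot-k/T).
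\]
By \eqref{eq:eta} and \eqref{eq:riemann}, $\|\chi-\chi^T\|_\infty$ decays faster than any power of $T$. For $|x|\ge2T$ we have $|\chi^T(x)|\lesssim e^{-x^2/8}$. Treating $|x|\le2T$ and $|x|>2T$ separately, we obtain for every $j$
\begin{equation}\label{eq:atomapprox}
|\chi(x)-\chi^T(x)|\le C_jT^{-j}\br x^{-j}.
\end{equation}

Let $c_k$ be the coefficients of $g$ in \eqref{eq:sampling}. Put $\mathcal K=\{k:|k\sigma|\le2,\ |c_k|>\delta\}$, $T_k=(|c_k|/\delta)^{\zeta/2}$ and
\[
F=\sum_{k\in\mathcal K}c_k\,\chi^{T_k}(\cdot/\sigma-k).
\]
The coefficients of $F$ are $O(1)$ and its centres are $O(1/\delta)$. By H\"older's inequality, its number of terms is at most
\[
3\sum_{k\in\mathcal K}(|c_k|/\delta)^\zeta\le3|\mathcal K|^{1-\zeta}\Big(\sum_k|c_k|/\delta\Big)^\zeta\lesssim\sigma^{-1}(\|g\|_1/\delta)^\zeta.
\]
For $k\notin\mathcal K$ we have $|c_k|\lesssim\delta\br{k\sigma}^{-r}$; when $|k\sigma|>2$ this follows from \eqref{eq:smooth}. Using \eqref{eq:smooth} again, and \eqref{eq:atomapprox} with $j\ge(2/\zeta)\vee(r+2)$,
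\[
|g(x)-F(x)|\lesssim\delta\br x^{-r}+\delta\sum_{k\in\Z}\br{k\sigma}^{-r}\br{x/\sigma-k}^{-r-2}\lesssim\delta\br x^{-r}.
\]
The last step uses $\br x\le\br{k\sigma}\br{x/\sigma-k}$, which holds since $\sigma\le1$.\qed

\section{Proof of Proposition \ref{pro:notail}}\label{app:notail}

Choose increasing integers $n_j\ge4^j$ with $r_{n_j}^2<8^{-j-1}$. Since $f$ vanishes at infinity almost surely, there are points $x_j>x_{j-1}+1$ such that $B_j=\{f:|f(x_j)|>2^{-j-1}\}$ has prior mass at most $e^{-n_j^2}$. Let $Q_0\{x_j\}=2^{-j}$ for $j\ge1$, and $f_0=\sum_j2^{-j}\psi(\cdot-x_j)$.

Take $n=n_j$. With probability tending to one, at least a fraction $2^{-j-1}$ of the observations lie at $x_j$, and then $d_n(f,f_0)\le r_n$ implies $f\in B_j$. Applying \eqref{eq:evidence} to a uniformly bounded set of positive prior mass gives $P_0(\mathcal D_n<e^{-Cn})\to0$. By \eqref{eq:smallset}, $E_0\Pi_{n_j}(B_j)\to0$.\qed

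\end{document}
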